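\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\sq}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\begin{document}

\title{On Hamel bases, Vitali sets, and the perfect set dichotomy}
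\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that, in $\ZF+\DC$, the existence of a Hamel basis and of a
Vitali set does not imply the existence of a Bernstein set.

Relative to an inaccessible cardinal, it is consistent that every
$F_\sigma$ hypergraph on a Polish space has a maximal independent set
while every uncountable set of reals has a perfect subset. Here
$F_\sigma$ cannot be changed to $G_\delta$. Relative to $\ZF$ alone, it is
consistent that every hypergraph on the reals lying in $\rL(\R)$ has a
maximal independent set while there is no Bernstein set.

The main tool is Kanovei's topology of ordinal definable sets, applied to
the conditions of a forcing.
\end{abstract}

\section*{Introduction}

Three of the earliest applications of a wellordering of the real line are
the Vitali set, the Hamel basis (both 1905), and the Bernstein set (1908).
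A Bernstein set is a set of reals such that neither it nor its complement
has a perfect subset. Each of the three yields a nonmeasurable set, so by
Solovay~\cite{sol} none can be obtained in $\ZF+\DC$. On the other hand,
all three can exist when the reals are not wellorderable
\cite{bswy,bcswy}. One is led to compare them with each other.

A Hamel basis gives a Vitali set \cite[Lemma 1.1]{bswy}. These two objects
are of the same nature: each is a maximal set avoiding certain finite
configurations. Bernstein's construction is instead a diagonalization
against all perfect sets. The problem considered here is whether this
difference is essential.

\begin{quote}
Does the existence of a Vitali set, or of a Hamel basis, imply in
$\ZF+\DC$ that there is a Bernstein set? Does it at least imply that there
is an uncountable set of reals with no perfect subset?
\end{quote}

To our knowledge both questions have been open. The usual models do not
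help. The models with Hamel bases in \cite{bswy,bcswy,ks,sch} contain
Bernstein sets, and a Hamel basis or a Vitali set added by countable
approximations, as in \cite{lz}, is itself a Bernstein set by a density
argument. We answer both questions in the negative, for large classes of
maximal sets at once.

\subsection*{Notation}

We write $\cN=\om^\om$ and $\cD=2^\om$. Perfect sets are nonempty. A set
of reals is \emph{Marczewski measurable} if every perfect set has a
perfect subset which is included in it or disjoint from it. A Bernstein
set is not Marczewski measurable.

A \emph{hypergraph} on a set $Z$ is a set $\Gamma$ of nonempty finite
tuples from $Z$, called \emph{edges}. A set $A\sq Z$ is
\emph{independent} if no edge has all its terms in $A$. If $Z$ is a Polish
space, then $\Gamma$ is $F_\sigma$ when each $\Gamma\cap Z^m$ is
$F_\sigma$. An \emph{open graph} is a symmetric open set $O\sq\cN^2$
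disjoint from the diagonal. A set is an \emph{$O$-clique} if all pairs of
its distinct elements are in $O$.

The following objects are the maximal independent sets of $F_\sigma$
hypergraphs.
\begin{itemize}
\item[--] Hamel bases of $\R$, and transcendence bases of $\mathbb C$.
The edges are the linearly, resp.\ algebraically, dependent tuples of
distinct points.
\item[--] Transversals of an $F_\sigma$ equivalence relation, in
particular Vitali sets. The edges are the pairs of distinct equivalent
points.
\item[--] Ultrafilters on $\om$ disjoint from a given proper $F_\sigma$
ideal. The edges are the tuples whose intersection is in the ideal.
\end{itemize}

\subsection*{The main theorems}

The earlier results closest to ours are these.
\begin{description}
\item[\normalfont\textsl{Maximal sets.}]
It is consistent with $\ZF+\DC$ that the reals are not wellorderable and
every projective hypergraph on them has a maximal independent set. With an
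inaccessible cardinal this extends to the hypergraphs in $\rL(\R)$.
(Schilhan~\cite{sch}.)

\item[\normalfont\textsl{Perfect sets -- 1.}]
In Solovay's model every uncountable set of reals has a perfect
subset~\cite{sol}, and the dichotomy for open graphs stated in
Theorem~\ref{t1} holds (Feng~\cite{feng}). Both survive the addition of a
generic selective ultrafilter. (Di Prisco and Todorcevic~\cite{dt}.)

\item[\normalfont\textsl{Perfect sets -- 2.}]
Without large cardinals, it is consistent that the reals are not
wellorderable and every set of reals is wellorderable or has a perfect
subset. (Truss~\cite{tr}.)
\end{description}
We show that maximal sets can be combined with each of the two perfect set
theorems.

\begin{theorem}\label{t1}
If\/ $\ZFC$ with an inaccessible cardinal is consistent, then so is\/
$\ZF+\DC$ together with the following statements.
\begin{enumerate}
\item[\rm(I)] Every $F_\sigma$ hypergraph on a Polish space has a maximal
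independent set. In particular there are a Hamel basis, a Vitali set, a
transcendence basis of\/ $\mathbb C$, and a nonprincipal ultrafilter on
$\om$.
\item[\rm(II)] Every uncountable set of reals has a perfect subset.
Moreover, if $X\sq\cN$ and $O$ is an open graph, then either $X$ is
covered by countably many $O$-independent sets or $X$ includes a perfect
$O$-clique.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
If\/ $\ZF$ is consistent, then so is\/ $\ZF+\DC$ together with the
following statements.
\begin{enumerate}
\item[\rm(I)] Every hypergraph on the reals which belongs to $\rL(\R)$ has
a maximal independent set. Moreover, every family of nonempty sets which
belongs to $\rL(\R)$ has a choice function, and every nontrivial Boolean
algebra which belongs to $\rL(\R)$ has a prime ideal.
\item[\rm(II)] Every set of reals is wellorderable or has a perfect
subset, and every set of reals is Marczewski measurable. In particular
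there is no Bernstein set and no wellordering of the reals.
\end{enumerate}
\end{theorem}

\emph{Remark 1.} Theorem~\ref{t1} fails for $G_\delta$ graphs, by a
familiar example. Regard each $x\in\cN$ as a sequence of sections
$(x)_k\in\cN$, $k\in\om$. Let $\ang{x,y}$ be an edge if $x\ne y$ and
neither point is a section of the other. This is a $G_\delta$ condition.
A countable independent set $A$ is not maximal, since some $y\notin A$ has
all elements of $A$ among its sections. A perfect set $C$ is not
independent: otherwise $C^2$ would be covered by the diagonal, the graphs
of the maps $x\mapsto(x)_k$, and their inverses, all of which are nowhere
dense in $C^2$. So, in $\ZF$, any maximal independent set is uncountable
and has no perfect subset.
\smallskip

\emph{Remark 2.} The inaccessible cardinal in Theorem~\ref{t1} is
necessary. By Specker~\cite{sp}, (II) and $\DC$ imply that $\om_1$ is
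inaccessible in $\rL$.
\smallskip

\emph{Remark 3.} Theorem~\ref{t2} also provides maximal almost disjoint
families, transversals of all projective equivalence relations, and
maximal chains in all projective partial orders. It strengthens the
theorem of Schilhan quoted above in two ways. The absence of a
wellordering is improved to the absence of a Bernstein set, and the
version for $\rL(\R)$ no longer needs an inaccessible cardinal.
\smallskip

\emph{Remark 4.} Zapletal~\cite{zap} recently proved that $\DC$ and the
Boolean prime ideal theorem do not yield a Vitali set. We do not settle
whether they yield a Bernstein set: Theorem~\ref{t2} covers only the
algebras in $\rL(\R)$.
\smallskip

\emph{Remark 5.} The method comes from Kanovei~\cite{kan}. To prove a
Glimm--Effros dichotomy in Solovay's model, he replaced the
Gandy--Harrington topology by the topology of $\OD$ sets, studied the
given relation in the product topology, and built a Cantor set of generic
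points by splitting. We follow this plan, taking as points the pairs which
consist of a real and a forcing condition, and as the relation the
incompatibility of conditions.

Other ideas are borrowed as well. Balanced conditions, and the
amalgamation of perfectly many mutually generic conditions (perfect
balance), belong to the theory of Larson and Zapletal~\cite{lz}; for
ultrafilters such an amalgamation goes back to~\cite{dt}. Closed $\OD$
sets are used to verify balance by Kowalczyk and Zapletal~\cite{kz}. In
$\ZFC$, Marczewski measurable Vitali sets and Hamel bases were found by
Miller and Popvassilev~\cite{mp}, and maximal independent sets made of
compact pieces appear in Schilhan~\cite{sch2}. The new step is to force
with compact pieces and to obtain balance from a saturation property of
the conditions.

\subsection*{Plan of the exposition}

\begin{description}
\item[\normalfont\emph{Section \ref{appr}:}]
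We define two models and one forcing, and reduce both theorems to a single
dichotomy, Theorem~\ref{mt}.
\item[\normalfont\emph{Section \ref{top}:}]
We describe the $\OD$ topology and its finite powers in the two models.
\item[\normalfont\emph{Section \ref{bal}:}]
We show that every condition has an extension below which mutually generic
conditions are compatible.
\item[\normalfont\emph{Section \ref{perf}:}]
We merge a Cantor set of mutually generic conditions into one condition,
which gives the dichotomy.
\end{description}

\section{Approach to the main theorems}\label{appr}

\subsection{The two models}

$\Fn(I,J)$ is the forcing of finite partial functions from $I$ to $J$. We
treat two cases in parallel.
\begin{description}
\item[\normalfont\textsl{Solovay case:}] $\Om$ is inaccessible in $\rL$,
and $Q$ is the Levy collapse $\mathrm{Coll}(\om,{<}\Om)$.
\item[\normalfont\textsl{Cohen case:}] $\Om=\om_3^{\rL}$, and
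$Q=\Fn(\Om,2)$.
\end{description}
In both cases $Q$ is weakly homogeneous and has the $\Om$-chain condition.
Let $G$ be $Q$-generic over $\rL$ and let $G_\alpha$ be its restriction to
the coordinates below $\alpha$. \emph{Unless stated otherwise we argue in}
$\rV=\rL[G]$. There $2^{\aleph_0}=\Om$, and $\Om$ is $\om_1$ in the first
case and $\om_3$ in the second.

A \emph{parameter} is a subset of $\rL_\alpha$ for some $\alpha<\Om$.
Reals, the sets $G_\alpha$ for $\alpha<\Om$, sequences of fewer than $\Om$
reals, and finite tuples of parameters are regarded as parameters through
the obvious coding. By the chain condition, each parameter $S$ belongs to
some $\rL[G_\alpha]$, $\alpha<\Om$. Hence $\rL[S]$ has fewer than $\Om$
reals. A set is $\OD[S]$ if it is definable in $\rV$ from $S$ and
ordinals.

Let $W$ be the class of all sets which are hereditarily ordinal definable
from parameters. It is an inner model of $\ZF$ containing all parameters.
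Every countable sequence of ordinals belongs to some $\rL[G_\alpha]$,
$\alpha<\Om$, and so $W$ is closed under countable sequences in $\rV$.

\subsection{The forcing and the dichotomy}

Let $\cK$ be the space of nonempty compact subsets of $\cN$. We identify
$K\in\cK$ with the sequence of the finite sets
$K\res l=\{x\res l:x\in K\}$, $l\in\om$. This makes $\cK$ a closed
subspace of a copy of $\cN$, with the Vietoris topology, and we treat its
points as reals. A compact set coded in an inner model is always
interpreted in $\rV$.

Fix a hypergraph $\Gamma\in W$ on $\cN$. \emph{In the Solovay case we
assume that $\Gamma$ is $F_\sigma$.} In the Cohen case it is arbitrary.
Independence refers to $\Gamma$ unless another hypergraph is named.

\begin{definition}
For $p\sq\cK$ let $|p|=\bigcup p$. The forcing $\dP$ consists of all sets
$p\sq\cK$ of cardinality ${<}\,\Om$ such that $|p|$ is independent. We put
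$r\le p$ ($r$ is stronger) if $|p|\sq|r|$. A set $K\in\cK$ is
\emph{$p$-admissible} if $|p|\cup K$ is independent.
\end{definition}

Clearly $\dP\in W$. Let $H$ be $\dP$-generic over $\rV$, hence over $W$.

\begin{lemma}\label{basic}
$W[H]$ is a model of\/ $\ZF+\DC$ with the same reals as $\rV$, in which
$\Gamma$ has a maximal independent set.
\end{lemma}

\begin{proof}
The union of a decreasing $\om$-sequence of conditions is a condition
below all of them. So $\rV[H]$ has no new countable sequences of elements
of $\rV$. Given in $\rV[H]$ a countable sequence of elements of $W[H]$,
choose names in $W$ for its terms. The sequence of names is in $\rV$,
hence in $W$. Thus $W[H]$ is closed under countable sequences in the
$\ZFC$ model $\rV[H]$, and therefore satisfies $\DC$.

The set $\bigcup_{p\in H}|p|$ is independent because $H$ is a filter. It
is maximal because, for each $x\in\cN$, the conditions $p$ such that
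either $x\in|p|$ or $|p|\cup\{x\}$ is not independent form a dense set.
\end{proof}

\begin{theorem}\label{mt}
Let $X\sq\cN$ belong to $W[H]$ and let $O$ be an open graph. Then at least
one of the following holds.
\begin{enumerate}
\item[\rm(i)] For some parameter $S$, the closed $O$-independent sets
coded in $\rL[S]$ cover $X$.
\item[\rm(ii)] $X$ includes an $O$-clique homeomorphic to $\cD$.
\end{enumerate}
In particular, either $X\sq\rL[S]$ for some parameter $S$, or $X$ includes
a homeomorphic copy of $\cD$.
\end{theorem}

The last sentence is the case $O=\{\ang{x,y}:x\ne y\}$.

\subsection{Derivation of the main theorems}

The \emph{sum} of hypergraphs $\Gamma_c$ on $\cN$, indexed by $c\in\cN$,
is the hypergraph on $\cN\times\cN\cong\cN$ whose edges are the tuples
$\ang{\ang{c,x_1},\dots,\ang{c,x_m}}$ with
$\ang{x_1,\dots,x_m}\in\Gamma_c$. If $A$ is maximal independent for the
sum, then each section $A_c$ is maximal independent for $\Gamma_c$.
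Statements (II) pass from $\cN$ to $\R$, since $\cN$ is homeomorphic to
the irrationals.

\begin{proof}[Proof of Theorem~\ref{t1}]
Take the Solovay case. Choose closed sets $U_{mk}\sq\cN\times\cN^m$
($m\ge1$, $k\in\om$) such that every double sequence of closed sets
$F_{mk}\sq\cN^m$ has the form $\ang{(U_{mk})_c}$ for some $c\in\cN$. Let
$\Gamma$ be the sum of the hypergraphs $\bigcup_{m,k}(U_{mk})_c$. It is
$F_\sigma$.

By Lemma~\ref{basic}, in $W[H]$ every $F_\sigma$ hypergraph on $\cN$ has a
maximal independent set. Any Polish space is a continuous bijective image
of a closed set $C\sq\cN$ \cite[7.9]{kech}. Pull a given $F_\sigma$
hypergraph back to $C$, and add the points of $\cN\setminus C$ as edges of
length one. This reduces (I) to the case of $\cN$. Statement (II) follows
from Theorem~\ref{mt}, since the reals of each $\rL[S]$ are countable in
$W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
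Take the Cohen case. Let $\cN^*$ be the set of nonempty finite tuples of
reals. By Proposition~\ref{base}(3) below, $\cN\times\cN^*$ has at most
$\aleph_2$ subsets which are $\OD$. Since $\rL$ and $\rV$ have the same
cardinals, these subsets have an $\OD$ enumeration
$\ang{Y_\xi:\xi<\om_2}$. Let $Y_{\xi c}\sq\cN^*$ be the section of $Y_\xi$
at $c$. Every $\OD[c]$ subset of $\cN^*$ is one of the $Y_{\xi c}$, and
every set in $\rL(\R)$ is $\OD[c]$ for some real $c$. Using an
$\om_2$-sequence of distinct reals, which is a parameter, we identify in
$W$ the pairs $\ang{\xi,c}$ with certain reals.

Call $Y\sq\cN^*$ \emph{cofinal} if each finite set of reals is included in
the range of some $s\in Y$. The noncofinal sets form a proper ideal. Let
$\Delta$ be the hypergraph whose edges are the tuples of pairs
$\ang{\xi_j,c_j}$ with $\bigcap_jY_{\xi_jc_j}$ noncofinal, together with
the reals which do not represent pairs, as edges of length one. Let
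$\Gamma\in W$ be the sum of $\Delta$ and all the hypergraphs $Y_{\xi c}$,
with the empty hypergraph at unused indices.

By Lemma~\ref{basic}, $W[H]$ contains a family $\ang{A_{\xi c}}$ such that
$A_{\xi c}$ is maximal independent for $Y_{\xi c}$. This gives the first
sentence of (I).

Let $\mathcal F\in\rL(\R)$ be a nonempty family of nonempty sets. For some
ordinal $\eta$, $\rL(\R)$ has a map $\pi$ from $\eta\times\cN$ onto
$\{\ang{F,a}:a\in F\in\mathcal F\}$. Say $\pi$ is $\OD[c]$. For
$\nu<\eta$, join distinct reals $x,y$ if $\pi(\nu,x)$ and $\pi(\nu,y)$
have the same first term. This graph is $Y_{\xi c}$ for a least
$\xi=\xi(\nu)$. Given $F\in\mathcal F$, take the least $\nu$ such that $F$
is the first term of some $\pi(\nu,x)$. Exactly one such $x$ lies in
$A_{\xi(\nu)c}$, and we choose the second term of $\pi(\nu,x)$.

A maximal independent set for $\Delta$ gives an ultrafilter $\mathcal U$
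on the algebra of all sets $Y_{\xi c}$ which consists of cofinal sets. So
$\{s:x\in\operatorname{ran}s\}\in\mathcal U$ for each real $x$. Let
$B\in\rL(\R)$ be a nontrivial Boolean algebra, and let $\pi\in\rL(\R)$ map
some $\eta\times\cN$ onto $B$. The subalgebra $B_s$ generated by
$\pi[\eta\times\operatorname{ran}s]$ is wellordered uniformly in
$s\in\cN^*$. Hence $\rL(\R)$ has a map which assigns to each $s$ an
ultrafilter $U_s$ of $B_s$. Then
$\{b\in B:\{s:b\in U_s\}\in\mathcal U\}$ is an ultrafilter of $B$. This
proves (I).

By Theorem~\ref{mt}, a set $X\sq\cN$ in $W[H]$ which includes no copy of
$\cD$ lies in some $\rL[S]$, so it is wellorderable. Let $C\sq\cN$ be
perfect and let $X\in W[H]$ be arbitrary. In $\rV$ the set $C$ has
cardinality $\Om$, so it is not covered by two models $\rL[S]$,
$\rL[S']$. Hence $C\cap X$ or $C\setminus X$ includes a copy of $\cD$.
Finally, a wellordering of the reals would give a Bernstein set. This
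proves (II).
\end{proof}

\section{The $\OD$ topology}\label{top}

Let $\cT[S]$ be the topology on the set of parameters generated by the
$\OD[S]$ sets. In the Solovay case its description below is essentially
that of~\cite{kan}. We need it in the Cohen case as well, and for objects
of size $\aleph_2$.

\subsection{Weak parameters}

Adapting a term of~\cite{kan}, we call a parameter $S$ \emph{weak} if
$\rV$ is a $Q$-generic extension of $\rL[S]$. We use the following
standard facts; see \cite{sol} and \cite[Chapters 15 and 26]{jech}.
\begin{enumerate}
\item[(F1)] In the Solovay case every parameter $S$ is weak, and $\Om$ is
inaccessible in $\rL[S]$. For infinite $\alpha$, the forcing
$\mathrm{Coll}(\om,{<}\alpha+1)$ is equivalent to $\Fn(\om,\alpha)$.
\item[(F2)] Let $M'$ be a generic extension of a $\ZFC$ model $M$ by a
forcing countable in $M$, and let $y\in M'$, $y\sq M$. Then $M'$ is a
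generic extension of $M[y]$ by a forcing countable in $M[y]$.
\item[(F3)] Every countable atomless forcing is equivalent to
$\Fn(\om,2)$. Hence, in the Cohen case, $C\times\Fn(I,\om)\times Q$ is
equivalent to $Q$ whenever $C$ is a countable forcing and $I$ has
cardinality ${<}\,\Om$.
\end{enumerate}

\begin{lemma}\label{weak}
Each $G_\alpha$, $\alpha<\Om$, is weak. If $S$ is weak, then
\begin{enumerate}
\item[\rm(1)] $\ang{S,x}$ is weak for every real $x$;
\item[\rm(2)] a formula with constants from $\rL[S]$ holds in $\rV$ iff
the empty condition of $Q$ forces it over $\rL[S]$;
\item[\rm(3)] every $\OD[S]$ subset of $\rL[S]$ belongs to $\rL[S]$. In
particular, every closed $\OD[S]$ set of reals is coded in $\rL[S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Solovay case the first assertion and (1) follow from (F1). In the
Cohen case the first assertion follows from the product lemma. For (1),
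write $\rV=\rL[S][G']$. Then $x\in\rL[S][G'\res I]$ for a set $I$
countable in $\rL[S]$, and (F2), (F3) apply. Item (2) is the weak
homogeneity of $Q$, and (3) follows from (2).
\end{proof}

\subsection{Basic open sets}

A \emph{small forcing} is a forcing $P=\Fn(I,J)$, where
\begin{itemize}
\item[--] in the Solovay case, $I=\om$ and $J<\Om$ is an infinite ordinal;
\item[--] in the Cohen case, $I<\Om$ is an infinite ordinal and $J=2$.
\end{itemize}
Let $S$ be weak. A function $f:I\to J$ in $\rV$ is \emph{$S$-generic} if
it is $P$-generic over $\rL[S]$ and $\ang{S,f}$ is weak. When $I=\om$ the
second requirement is automatic, by (F1) and Lemma~\ref{weak}(1). For a
$P$-name $\tau\in\rL[S]$ and $u\in P$ put
\[
\X_{\tau u}[S]=\{\tau[f]: f\supset u\text{ is $S$-generic}\}.
\]
This set is $\OD[S]$. It is nonempty: in the Solovay case $\rL[S]$ has
only countably many subsets of $P$, and in the Cohen case $Q$ is
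isomorphic to $P\times Q$.

\begin{proposition}\label{base}
Let $S$ be weak.
\begin{enumerate}
\item[\rm(1)] If $f$ is $S$-generic and belongs to an $\OD[S]$ set $R$,
then there is a finite $u\subset f$ such that every $S$-generic
$g\supset u$ belongs to $R$.
\item[\rm(2)] If a parameter $a$ belongs to an $\OD[S]$ set $A$, then
$a\in\X_{\tau u}[S]\sq A$ for some small forcing $P$, some $P$-name
$\tau\in\rL[S]$, and some $u\in P$. If $a$ is a real, one can take
$I=\om$.
\item[\rm(3)] In the Cohen case there are at most $\aleph_2$ sets of reals
which are $\OD$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma~\ref{weak}(2) to $\ang{S,g}$. It shows that, for all
$S$-generic $g$, the statement $g\in R$ is equivalent to the truth in
$\rL[S][g]$ of one fixed formula about $g$, $S$ and ordinals. Let
$u\subset f$ force this formula over $\rL[S]$.

(2) Write $\rV=\rL[S][G']$. By the chain condition,
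$a\in\rL[S][G'_{\alpha+1}]$ for some infinite $\alpha<\Om$. So $a=\tau[f]$
for a small forcing and an $S$-generic $f$; in the Solovay case we use
(F1) here. In the Cohen case a real depends on countably many coordinates
only, which can be reindexed by $\om$. Now apply (1) to the set of all
$S$-generic $g$ with $\tau[g]\in A$.

(3) In $\rL$ there are $\aleph_1$ pairs $\ang{\tau,u}$ such that
$u\in\Fn(\om,2)$ and $\tau$ is a nice name for a real. By (2), an $\OD$
set of reals $A$ is determined by the set of those pairs which satisfy
$\X_{\tau u}[\emptyset]\sq A$. This set of pairs is in $\rL$ by
Lemma~\ref{weak}(3), and $2^{\aleph_1}=\aleph_2$ in $\rL$.
\end{proof}

Thus the sets $\X_{\tau u}[S]$ consisting of parameters form a base of
$\cT[S]$.

\subsection{The product topology}

Let $S$ be weak. Reals $x_1,\dots,x_n$ are \emph{mutually generic over}
$S$ if there are a small forcing $P=\Fn(\om,J)$ and a tuple
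$\ang{f_1,\dots,f_n}$, $P^n$-generic over $\rL[S]$, such that
$x_j\in\rL[S][f_j]$ for all $j$. In the Cohen case, allowing all small
forcings $\Fn(I,2)$ gives the same notion, because finitely many names for
reals involve only countably many coordinates.

\begin{lemma}\label{rect}
Let $S$ be weak, $P=\Fn(\om,J)$ a small forcing, and
$\sigma_1,\dots,\sigma_n\in\rL[S]$ be $P$-names for reals. Let
$\ang{f_1,\dots,f_n}$ be $P^n$-generic over $\rL[S]$, and let
$\ang{\sigma_1[f_1],\dots,\sigma_n[f_n]}$ belong to an $\OD[S]$ set $R$.
Then there are finite $u_j\subset f_j$ such that
\begin{enumerate}
\item[\rm(1)] $\ang{\sigma_1[g_1],\dots,\sigma_n[g_n]}\in R$ whenever
$\ang{g_1,\dots,g_n}$ is $P^n$-generic over $\rL[S]$ and $g_j\supset u_j$
for all $j$;
\item[\rm(2)] if $R$ is closed in the Polish topology, then
$\prod_j\X_{\sigma_ju_j}[S]\sq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P^n$ is isomorphic to $P$, (1) follows from
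Proposition~\ref{base}(1). For (2), let $y_j=\sigma_j[h_j]$, where each
$h_j\supset u_j$ is $S$-generic. Given $l\in\om$, choose $v_j$ with
$u_j\sq v_j\subset h_j$ which decides $\sigma_j\res l$. Take a
$P^n$-generic tuple with $g_j\supset v_j$. By (1) it gives a point of $R$
which agrees with $\ang{y_1,\dots,y_n}$ up to $l$ in each coordinate. As
$R$ is closed, $\ang{y_1,\dots,y_n}\in R$.
\end{proof}

\section{Balanced conditions}\label{bal}

\begin{definition}
Let $S$ be weak and let $\Gamma$ be $\OD[S]$. A condition
$q\in\dP\cap\rL[S]$ is \emph{balanced over} $S$ if $K_1\cup\dots\cup K_n$
is independent whenever $K_1,\dots,K_n\in\cK$ are $q$-admissible and
mutually generic over $S$.
\end{definition}

\begin{proposition}\label{balance}
For every $p\in\dP$ and every parameter $S_0$ there are a weak $S$ with
$S_0\in\rL[S]$ and a condition $q\le p$ which is balanced over $S$.
\end{proposition}

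The idea is the same in both cases. We make $q$ so rich that any
$q$-admissible set is imitated by members of $q$. An edge in a union of
mutually generic admissible sets then produces an edge inside $|q|$. The
two cases differ in how close an imitation is available.

\subsection{The case of an $F_\sigma$ hypergraph}

Here we prove Proposition~\ref{balance} in the Solovay case. Write
$\Gamma=\bigcup_kF_k$, where $F_k\sq\cN^{m_k}$ is closed. For $n\ge1$ let
\[
R_{kn}=\{\ang{K_1,\dots,K_n}\in\cK^n:
(K_1\cup\dots\cup K_n)^{m_k}\cap F_k\ne\emptyset\}.
\]
This set is closed. Indeed, by compactness, a tuple belongs to $R_{kn}$
iff for every $l$ there are $s_1,\dots,s_{m_k}\in\bigcup_jK_j\res l$ such
that the basic open box determined by $s_1,\dots,s_{m_k}$ meets $F_k$. For
each $l$ this is a clopen requirement.

Let $S$ be a real such that $\rL[S]$ contains $S_0$, a code of
$\ang{F_k:k\in\om}$, and an enumeration of $p$ of length at most $\om$.
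The continuum hypothesis holds in $\rL[S]$. So $\rL[S]$ has a list
$\ang{C_\xi:\xi<\om_1^{\rL[S]}}$ of all closed subsets of $\cK$ coded in
it.

In $\rL[S]$ define countable sets $q_\xi\sq\cK$ as follows. Let $q_0=p$
and take unions at limits. If some $K\in C_\xi$ makes $|q_\xi|\cup K$
independent, let $q_{\xi+1}=q_\xi\cup\{K\}$ for the least such $K$.
Otherwise let $q_{\xi+1}=q_\xi$.

Since $q_\xi$ is countable in $\rL[S]$ and the sets $R_{kn}$ are closed,
``$|q_\xi|\cup K$ is independent'' is a Borel property of $K$ with a code
in $\rL[S]$. By Mostowski's absoluteness theorem, both this property and
the existence of such a $K$ in $C_\xi$ are absolute between $\rL[S]$ and
$\rV$. So each $q_\xi$ is a condition. The union $q\in\rL[S]$ of all
$q_\xi$ is countable in $\rV$, hence is a condition too. A $q$-admissible
set is $q_\xi$-admissible for all $\xi$. Therefore:
\begin{itemize}
\item[$(*)$] if a closed set $C\sq\cK$ is coded in $\rL[S]$ and has a
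$q$-admissible element, then $C\cap q\ne\emptyset$.
\end{itemize}

\emph{We check that $q$ is balanced over $S$.} Suppose that
$K_j=\sigma_j[f_j]$, $j=1,\dots,n$, are $q$-admissible and mutually
generic over $S$, and that their union is not independent. Then
$\ang{K_1,\dots,K_n}\in R_{kn}$ for some $k$. Lemma~\ref{rect}(2) gives
$\cT[S]$-neighbourhoods $A_j=\X_{\sigma_ju_j}[S]$ of the points $K_j$ with
$\prod_jA_j\sq R_{kn}$. As $R_{kn}$ is closed, the Polish closures
$\overline{A_j}$ also satisfy $\prod_j\overline{A_j}\sq R_{kn}$.

Each $\overline{A_j}$ is coded in $\rL[S]$ by Lemma~\ref{weak}(3), and has
the $q$-admissible element $K_j$. By $(*)$ there are
$K'_j\in\overline{A_j}\cap q$. Then $\ang{K'_1,\dots,K'_n}\in R_{kn}$, so
$|q|$ is not independent. This is a contradiction.\qed

\subsection{The case of an arbitrary hypergraph}

Here we prove Proposition~\ref{balance} in the Cohen case. Let
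$P=\Fn(\om,2)$. Fix $\alpha<\Om$ such that $\Gamma$ is $\OD[G_\alpha]$ and
$S_0\in\rL[G_\alpha]$.

We define in $\rV$ a $\sq$-increasing chain of conditions $q_\gamma$,
$\gamma<\Om$, with $q_0=p$ and with unions at limits. To get
$q_{\gamma+1}$, list the pairs $\ang{\sigma,u}$ such that $u\in P$ and
$\sigma\in\rL[G_\gamma]$ is a nice $P$-name for a point of $\cK$. There
are at most $\aleph_2$ of them. Start with $q_\gamma$ and go through the
list. Whenever $\X_{\sigma u}[G_\gamma]$ has an element admissible for the
current condition, add one such element $\sigma[g]$, and record the
function $g$. All functions recorded at this stage belong to
$\rL[G_{h(\gamma)}]$ for some ordinal $h(\gamma)$ with
$\gamma<h(\gamma)<\Om$. So, for each listed pair:
\begin{itemize}
\item[$(**)$] if $\X_{\sigma u}[G_\gamma]$ has a $q_{\gamma+1}$-admissible
element, then $\sigma[g]\in q_{\gamma+1}$ for some $g\supset u$ which
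belongs to $\rL[G_{h(\gamma)}]$ and is $P$-generic over $\rL[G_\gamma]$.
\end{itemize}

Code each $q_\gamma$ by a set $E_\gamma\sq\om_2$, and fix in $\rL$ a nice
$Q$-name for $\{\ang{\gamma,\xi}:\xi\in E_\gamma\}$. By the countable
chain condition, the part of this name responsible for one $E_\gamma$
involves at most $\aleph_2$ coordinates. Hence
$\ang{q_\gamma:\gamma<\beta}\in\rL[G_\beta]$ for a closed unbounded set of
$\beta<\Om$. Choose such a $\beta>\alpha$ which has cofinality $\om_1$ and
is closed under $h$. Put $S=G_\beta$ and $q=q_\beta$. Then $q\in\rL[S]$
and $q\le p$.

\emph{We check that $q$ is balanced over $S$.} Let $\ang{f_1,\dots,f_n}$
be $P^n$-generic over $\rL[S]$, and let $K_j=\sigma_j[f_j]$ be
$q$-admissible, where the $\sigma_j\in\rL[S]$ are nice names for points of
$\cK$. Suppose that $\bigcup_jK_j$ is not independent.

The names $\sigma_j$ are coded by reals and $\beta$ has uncountable
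cofinality. So they all belong to $\rL[G_\gamma]$ for some $\gamma$ with
$\alpha\le\gamma<\beta$. The set $R$ of those tuples in $\cK^n$ whose
union is not independent is $\OD[G_\gamma]$. Take $u_j\subset f_j$ given
by Lemma~\ref{rect}(1) for $R$ over $G_\gamma$.

Let $\gamma_1=\gamma$ and $\gamma_{j+1}=h(\gamma_j)$. These ordinals are
below $\beta$, so $f_j$ is generic over $\rL[G_{\gamma_j}]$. Thus $K_j$ is
a $q_{\gamma_j+1}$-admissible element of
$\X_{\sigma_ju_j}[G_{\gamma_j}]$. By $(**)$ there is $g_j\supset u_j$ in
$\rL[G_{\gamma_{j+1}}]$, generic over $\rL[G_{\gamma_j}]$, with
$\sigma_j[g_j]\in q$. Each $g_j$ is generic over
$\rL[G_\gamma][g_1,\dots,g_{j-1}]$, so $\ang{g_1,\dots,g_n}$ is
$P^n$-generic over $\rL[G_\gamma]$. By the choice of the $u_j$, the set
$\bigcup_j\sigma_j[g_j]\sq|q|$ is not independent. This is a
contradiction.\qed

\section{The perfect set}\label{perf}

\subsection{Splitting lemma}

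An \emph{interval} is a set of the form $\{t\in\cD:w\subset t\}$ with
$w\in2^{<\om}$. In the next lemma $t$ ranges over \emph{all} points of
$\cD$ in $\rV$.

\begin{lemma}\label{split}
Let $S$ be weak, let $P=\Fn(I,J)$ be a small forcing, and let $u\in P$.
There are functions $f_t:I\to J$ extending $u$, for $t\in\cD$, with the
following properties.
\begin{enumerate}
\item[\rm(a)] If $t_1,\dots,t_n$ are distinct, then
$\ang{f_{t_1},\dots,f_{t_n}}$ is $P^n$-generic over $\rL[S]$.
\item[\rm(b)] If $\sigma\in\rL[S]$ is a $P$-name for a real, then
$t\mapsto\sigma[f_t]$ is continuous.
\item[\rm(c)] Let $D\sq P^2$ belong to $\rL[S]$, and suppose that for each
$v\supseteq u$ in $P$ there is $\ang{v_0,v_1}\in D$ with
$v\sq v_0\cap v_1$. Then every interval contains points $t_0,t_1$ such
that $v_0\subset f_{t_0}$ and $v_1\subset f_{t_1}$ for some
$\ang{v_0,v_1}\in D$.
\item[\rm(d)] Each $f_t$ is $S$-generic.
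\end{enumerate}
\end{lemma}

\begin{proof}
Let $J^*$ be the set of locally constant maps $\cD\to J$. Each is given by
a finite table, so we regard $J^*$ and $P^*=\Fn(I,J^*)$ as elements of
$\rL$. We can write $\rV=\rL[S][\Phi][G']$, where $\Phi:I\to J^*$ and $G'$
form a $(P^*\times Q)$-generic pair over $\rL[S]$. In the Solovay case
this follows from (F1), as $P^*$ is isomorphic to $P$. In the Cohen case
it follows from (F3), as $J^*$ is countably infinite. After a finite
change, $\Phi(i)$ is the constant map with value $u(i)$ for each
$i\in\operatorname{dom}u$. Put
\[
f_t(i)=\Phi(i)(t).
\]

Say that $\varphi\in P^*$ has \emph{level} $l$ if each $\varphi(i)(t)$
depends only on $t\res l$. Every $\varphi$ has all sufficiently large
levels. If $\varphi$ has level $l$ and $w\in2^l$, define $\varphi^w\in P$
by $\varphi^w(i)=\varphi(i)(t)$, where $t\supset w$. Thus $\varphi$ is a
finite splitting system $\ang{\varphi^w:w\in2^l}$. We use the following
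observation.
\begin{itemize}
\item[$(\dagger)$] Let $\varphi$ have level $l$, let $w_1,\dots,w_n\in2^l$
be distinct, and let $\varphi^{w_j}\sq v_j\in P$. Then some
$\psi\supseteq\varphi$ of level $l$ satisfies $v_j\sq\psi^{w_j}$ for all
$j$.
\end{itemize}
Indeed, for
$i\in\bigcup_j\operatorname{dom}v_j\setminus\operatorname{dom}\varphi$,
let $\psi(i)$ have the value $v_j(i)$ on the interval of $w_j$ whenever
$v_j(i)$ is defined, and the value $0$ elsewhere.

\emph{Items} (a) \emph{and} (b). Let $E\in\rL[S]$ be open dense in $P^n$
and let $k\in\om$. Consider the conditions $\varphi$ which have a level
$l\ge k$ such that $\ang{\varphi^{w_1},\dots,\varphi^{w_n}}\in E$ for all
distinct $w_1,\dots,w_n\in2^l$. Finitely many applications of $(\dagger)$
show that they form a dense set. So one of them is included in $\Phi$.
Taking $k$ so large that the $t_j\res k$ are distinct, we get (a). Now
take $n=1$ and let $E$ be the set of conditions which decide
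$\sigma\res k$. Then $\sigma[f_t]\res k$ depends only on $t\res l$, and we
get (b).

\emph{Item} (c). Fix $w\in2^{<\om}$. Let $\varphi\in P^*$ extend
$\Phi\res\operatorname{dom}u$ and have a level $l$ greater than the length
of $w$. Pick $w'\in2^l$ extending $w$, and $\ang{v_0,v_1}\in D$ with
$\varphi^{w'}\sq v_0\cap v_1$. Apply $(\dagger)$ at level $l+1$ to the two
immediate extensions of $w'$ and to $v_0,v_1$. The conditions $\psi$ so
obtained are dense below $\Phi\res\operatorname{dom}u$, and each of them
ensures (c) for the interval of $w$.

\emph{Item} (d). In view of (a), we must show that $\ang{S,f_t}$ is weak.
In the Solovay case this is (F1). In the Cohen case choose $I_0\sq I$ and
$I_1\sq\Om$, countable in $\rL[S]$, such that $t$ belongs to
\[
M'=\rL[S][\Phi\res I_0][G'\res I_1].
\]
Then $M=\rL[S][f_t\res I_0]$ is a submodel of $M'$. By (F2), $M'=M[c]$,
where $c$ is generic for a forcing $C$ countable in $M$.

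In $M'$ there is a bijection $b:J^*\to2\times\om$ whose first coordinate
is evaluation at $t$. Let $I'=I\setminus I_0$. Composition with $b$ turns
$\Phi\res I'$ into a pair $\ang{f_t\res I',e}$ with $e:I'\to\om$. By the
product lemma, the four objects
\[
c,\qquad f_t\res I',\qquad e,\qquad G'\res(\Om\setminus I_1)
\]
are jointly generic over $M$ for
$C\times\Fn(I',2)\times\Fn(I',\om)\times\Fn(\Om\setminus I_1,2)$, and they
generate $\rV$ over $M$. Hence $\rV$ is a generic extension of
$M[f_t\res I']=\rL[S][f_t]$ by
$C\times\Fn(I',\om)\times\Fn(\Om\setminus I_1,2)$. This forcing is
equivalent to $Q$ by (F3).
\end{proof}

\subsection{The construction}

We now prove Theorem~\ref{mt}. Below, $\Vdash$ is the forcing relation of
$\dP$ over $W$. It is definable in $\rV$ from $\Gamma$. Let $\dot X\in W$
be a name for a subset of $\cN$, let $O$ be an open graph, and let
$p\in\dP$. It suffices to find a condition below $p$ which ensures (i) or
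(ii).

By Proposition~\ref{balance} there are a weak $S$ such that $\Gamma$,
$\dot X$ and $O$ are $\OD[S]$, and a condition $q\le p$ balanced over $S$.
Let $Z$ be the union of all closed $O$-independent sets coded in $\rL[S]$.
If $q\Vdash\dot X\sq Z$, then $q$ ensures (i).

Suppose not. Since $\dP$ adds no reals, there are $r\le q$ and
$x\in\cN\setminus Z$ with $r\Vdash x\in\dot X$. Let $\mu<\Om$ be the
cardinality of $r$. Let $A$ be the set of all pairs
$\ang{y,\ang{K_i:i<\mu}}$ such that $y\in\cN\setminus Z$ and
$\{K_i:i<\mu\}$ is a condition below $q$ which forces $y\in\dot X$. This
is a nonempty $\OD[S]$ set of parameters.

By Proposition~\ref{base}(2), $A$ includes a basic set $\X_{\tau u}[S]$
for some small forcing $P$. In $\rL[S]$ choose $P$-names $\dot y$ and
$\sigma_i$ ($i<\mu$), for points of $\cN$ and of $\cK$ respectively, which
name the components of $\tau$ whenever $\tau$ is a pair of the above form.
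Let $\ang{f_t:t\in\cD}$ be given by Lemma~\ref{split}, and put
\[
x_t=\dot y[f_t],\qquad K_i(t)=\sigma_i[f_t],\qquad
r_t=\{K_i(t):i<\mu\}.
\]
By (d), $\tau[f_t]\in A$. So $r_t\le q$ and $r_t\Vdash x_t\in\dot X$ for
every $t\in\cD$.
\smallskip

\emph{Part 1: one condition below all $r_t$.} By (b), each map
$t\mapsto K_i(t)$ is continuous from $\cD$ to $\cK$. Hence
$K_i^*=\bigcup_{t\in\cD}K_i(t)$ is compact. Put $r^*=\{K_i^*:i<\mu\}$, so
that $|r^*|=\bigcup_t|r_t|$.

We claim that $|r^*|$ is independent. A nonempty finite subset of $|r^*|$
is included in a union $L_1\cup\dots\cup L_n$, where $t_1,\dots,t_n$ are
distinct and each $L_j\in\cK$ is a finite union of members of $r_{t_j}$.
Each $L_j$ is $q$-admissible, since $|q|\cup L_j\sq|r_{t_j}|$. Also
$L_j\in\rL[S][f_{t_j}]$, so $L_1,\dots,L_n$ are mutually generic over $S$
by (a). As $q$ is balanced, their union is independent.

Thus $r^*\in\dP$, and $r^*\le r_t\le p$ for all $t$. Therefore
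$r^*\Vdash x_t\in\dot X$ for all $t\in\cD$.
\smallskip

\emph{Part 2: the clique.} Let $D$ be the set of all
$\ang{v_0,v_1}\in P^2$ for which there are basic open sets
$U_0,U_1\sq\cN$ such that $U_0\times U_1\sq O$ and each $v_j$ forces
$\dot y\in U_j$ over $\rL[S]$. By Lemma~\ref{weak}(3), $D\in\rL[S]$.

Let $u\sq v\in P$. The set $\X_{\dot yv}[S]$ is nonempty and disjoint from
$Z$, and its closure is coded in $\rL[S]$. By the definition of $Z$, this
closure is not $O$-independent. Since $O$ is open, there are $S$-generic
$g_0,g_1\supset v$ with $\ang{\dot y[g_0],\dot y[g_1]}\in O$. Sufficiently
large finite parts of $g_0$ and $g_1$ extend $v$ and form a pair in $D$.

So (c) applies to $D$: every interval contains $t_0,t_1$ with
$\ang{x_{t_0},x_{t_1}}\in O$. The map $t\mapsto x_t$ is continuous by (b).
Hence every interval includes two disjoint intervals $B_0,B_1$ such that
$\ang{x_{t_0},x_{t_1}}\in O$ for all $t_0\in B_0$ and $t_1\in B_1$.
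Iterating this splitting, we obtain a set $C\sq\cD$ homeomorphic to $\cD$
such that $\ang{x_t,x_{t'}}\in O$ for all distinct $t,t'\in C$. In
particular $t\mapsto x_t$ is one-to-one on $C$.

The set $\{x_t:t\in C\}$ is therefore an $O$-clique homeomorphic to $\cD$.
It belongs to $W$, and it remains compact in $W[H]$ because no reals are
added. By Part~1, $r^*$ forces it to be a subset of $\dot X$. So $r^*$
ensures (ii).

This proves Theorem~\ref{mt}, and with it Theorems~\ref{t1}
and~\ref{t2}.\qed

\end{document}
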